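\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\rnd}[1]{\lfloor #1 \rceil}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Sharp limit theorems for descents and major indices]{Sharp limit theorems for descents and major indices in conjugacy classes of $S_n$}
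\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lee proved that the descent number and the major index of a random element of a conjugacy class of $S_n$ are jointly asymptotically normal. We show that, for every class with $m$ non-fixed points, the error in this approximation has exact order $\min(1,\sqrt n/m)$. We prove the same upper bound in total variation and in a local limit theorem, and we find the limit laws when $m=\cO(\sqrt n)$. The main step concerns the entire descent set: its law depends only on the number of fixed points, up to a total variation error $\cO(n^{-1/2})$, and this order is optimal. The descent set is asymptotically indistinguishable from that of a uniform permutation if and only if there are $o(n^{3/4})$ fixed points.
\end{abstract}

\maketitle

\section{Introduction}

Descents are read from the one-line notation of a permutation, and they have no evident relation to its cycles. Gessel and Reutenauer \cite{GR} nevertheless found an exact formula for the number of permutations with given cycle type and descent set, and Diaconis, McGrath, and Pitman \cite{DMP} studied the same interaction through riffle shuffles. Since then it has been natural to ask how much the descents of a random permutation reveal about its conjugacy class.

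\begin{definition}
The \emph{descent set} of a permutation or word $w=w_1\cdots w_n$ is $\Des(w)=\{i: w_i>w_{i+1}\}$. We write $\des(w)=|\Des(w)|$ and $d(w)=\des(w)+1$. The \emph{major index} $\maj(w)$ is the sum of the elements of $\Des(w)$.
\end{definition}

Central limit theorems for $d(\pi)$ were proved by Fulman \cite{Fulman1} for classes with long cycles, by Kim \cite{Kim} for matchings, and by Kim and Lee \cite{KL1} for all classes. Fulman, Kim, and Lee \cite{FKL} treated peaks. Following work of Hamaker and Rhoades \cite{HR}, F\'eray and Kammoun \cite{FK} proved asymptotic normality for all vincular pattern counts. Dubach \cite{Dubach} obtained rates of convergence for classical patterns, which do not include descents. For uniform permutations, the rate $n^{-1/2}$ for $d(\pi)$ is known in the Kolmogorov distance \cite{Fulman2} and in total variation \cite{FR}. Less is known about the descent set as a whole. Kammoun \cite{Kammoun} found its local limit for a large family of conjugation-invariant laws, and Elizalde and Troyka \cite{ET} showed that, for almost all descent sets, asymptotically a fraction $1/n$ of the permutations with that descent set are $n$-cycles.

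Our starting point is the bivariate theorem of Kim and Lee \cite{KL2}. Let $\cC_\lambda$ be the class in $S_n$ with $\lambda_i$ cycles of length $i$, and let $\pi$ be uniform on $\cC_\lambda$. We exclude the identity class and put
\[
f=\lambda_1,\qquad m=n-f\ge2,\qquad \alpha=f/n,\qquad \eps=\min\left(1,\frac{\sqrt n}{m}\right).
\]
Define
\[
\mu=\frac{1-\alpha^2}{2}\,n,\qquad
\sigma^2=\frac{m^2}{12n}(1+2\alpha+3\alpha^2),\qquad
\tau^2=\frac{mn^2}{144}(1+\alpha+\alpha^2+9\alpha^3).
\]
With independent standard normal variables $Z_1,Z_2$, let $G=(G_1,G_2)$ be given by
\[
G_1=\mu+\sigma Z_1,\qquad G_2=\tfrac n2G_1+\tau Z_2 .
\]
The covariance matrix of $(n^{-1/2}G_1,n^{-3/2}G_2)$ is
\[
\Sigma_\alpha=\begin{pmatrix}\frac1{12}(1-4\alpha^3+3\alpha^4)&\frac1{24}(1-4\alpha^3+3\alpha^4)\\[2pt] \frac1{24}(1-4\alpha^3+3\alpha^4)&\frac1{36}(1-\alpha^3)\end{pmatrix}.
\]
The main theorem of \cite{KL2} says that, if $n\to\infty$ and $\alpha\to\alpha_0$, then
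\[
W_\lambda=\left(\frac{d(\pi)-\mu}{n^{1/2}},\ \frac{\maj(\pi)-n\mu/2}{n^{3/2}}\right)
\]
converges in distribution to $N(0,\Sigma_{\alpha_0})$. It gives no bound on the distance between the distributions, and its limit is a point mass when $\alpha_0=1$.

We determine the order of the error for every class. Below, $c,C$ are positive absolute constants, $\rnd{\cdot}$ denotes coordinatewise rounding to the nearest integer, and $\varphi_v$ is the density of $N(0,v)$.

\begin{theorem}\label{thm:main}
For every class $\cC_\lambda$, the pair $X=(d(\pi),\maj(\pi))$ satisfies the following.
\begin{enumerate}
\item[(a)] With the supremum taken over convex Borel sets $B\subseteq\mathbb R^2$,
\[
c\,\eps\le\sup_B|\Prob[X\in B]-\Prob[G\in B]|\le C\eps .
\]
The lower bound holds with any absolutely continuous law in place of $G$.
\item[(b)] $\dtv(X,\rnd G)\le C\eps$.
\item[(c)] If $m\ge\sqrt n$, then for all integers $a,b$,
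\[
\left|\Prob[X=(a,b)]-\varphi_{\sigma^2}(a-\mu)\,\varphi_{\tau^2}\!\left(b-\tfrac{na}2\right)\right|\le\frac{C\eps}{\sigma\tau}.
\]
\end{enumerate}
\end{theorem}

Thus $X$ has a nondegenerate normal limit, after some affine normalization, if and only if $m/\sqrt n\to\infty$. When $\alpha$ is bounded away from $1$, the rate is exactly $n^{-1/2}$. The next theorem covers the remaining classes.

\begin{theorem}\label{thm:sparse}
Let $\Pi$ be a Poisson variable of mean $m(m+1)/(2n)$, independent of $Z_2$.
\begin{enumerate}
\item[(a)] $\dtv(\maj(\pi),\rnd{G_2})\le Cm^{-1/2}$.
\item[(b)] The total variation distance between the laws of $(m-\des(\pi),\maj(\pi))$ and $\big(\Pi,\rnd{\frac n2(m-\Pi)+\tau Z_2}\big)$ is at most $C(m/n+m^{-1/2})$.
\item[(c)] If $m$ is fixed and $n\to\infty$, then $\Prob[\des(\pi)=m]\to1$, and $\maj(\pi)/n$ converges in distribution to a sum of $m$ independent uniform variables on $[0,1]$.
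\end{enumerate}
\end{theorem}

In particular, $\maj(\pi)$ is asymptotically normal if and only if $m\to\infty$. If $m\to\infty$ and $m^2/n\to\gamma<\infty$, then $m-\des(\pi)$ and $(\maj(\pi)-nm/2)/\tau$ converge jointly to independent $\mathrm{Poisson}(\gamma/2)$ and $N(0,1)$ variables.

Both theorems rest on a result about the whole descent set. Let $P_\lambda$ be the law of $\Des(\pi)$. Let $Q_{n,f}$ be the law of the descent set of a uniformly random rearrangement of the word $0\cdots0\,1\,2\cdots m$, which has $f$ zeros. Thus $Q_{n,0}$ is the law of the descent set of a uniform element of $S_n$.

\begin{theorem}\label{thm:set}
For every class $\cC_\lambda$,
\[
c\,\frac{\lambda_2\,\eps}{n}\le\dtv(P_\lambda,Q_{n,f})\le C\left(\frac{\lambda_2\,\eps}{n}+\frac m{n^2}\right).
\]
In particular, the distance is $\cO(\min(m/n,n^{-1/2}))$, and it has this order for involutions.
\end{theorem}

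\begin{theorem}\label{thm:threshold}
Let $\pi$ have any conjugation-invariant law on $S_n$, let $\fix(\pi)$ be its number of fixed points, and put $\Delta=\E[\min(1,\fix(\pi)^2/n^{3/2})]$. Then
\[
c\Delta-Cn^{-1/2}\le\dtv(\Des(\pi),Q_{n,0})\le C\Delta+Cn^{-1/2}.
\]
Hence this distance tends to $0$ if and only if $\fix(\pi)/n^{3/4}\to0$ in probability.
\end{theorem}

The upper bounds in Theorems \ref{thm:main} and \ref{thm:sparse} pass to mixtures, so they also hold for the unions of classes with a common number of fixed points considered in \cite{KL2}. Kim and Lee also estimated the moment generating function of $W_\lambda$ in the negative quadrant with error $\cO(n^{-1/6})$, and they expected $n^{-1/2}$, possibly with logarithmic factors. Theorem \ref{thm:mgf} proves the bound $\cO(n^{-1/2})$ on the whole plane.

The paper is arranged as follows. Section 2 proves a cancellation estimate for quasisymmetric functions. Section 3 expands the Gessel--Reutenauer generating function around $Q_{n,f}$. Section 4 analyzes $Q_{n,f}$ by inserting one letter at a time, and proves the theorems. Section 5 discusses extensions.

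\section{A cancellation estimate for quasisymmetric functions}

We write $U\lesssim V$ or $U=\cO(V)$ if $|U|\le CV$. A subscript indicates a parameter on which the constant may depend.

For $D\subseteq\{1,\dots,N-1\}$, the fundamental quasisymmetric function $F_D$ of degree $N$ is the sum of $x_{i_1}\cdots x_{i_N}$ over all $i_1\le\dots\le i_N$ with $i_k<i_{k+1}$ for $k\in D$. We identify $H=\sum_Da_DF_D$ with the signed measure that gives mass $a_D$ to $D$, and we set $\|H\|=\sum_D|a_D|$. For probability measures, $\dtv$ is half the norm of the difference. As usual, $p_r=\sum_ix_i^r$, and $h_N$ is the function $F_\emptyset$ of degree $N$.

Suppose that the letters of a word $w$ carry positive integer weights $r_1,r_2,\dots$, read from left to right. Let $F^*_w$ be the sum of $x_{i_1}^{r_1}x_{i_2}^{r_2}\cdots$ over all weakly increasing sequences that increase strictly at the descents of $w$. Let $\tilde w$ be obtained from $w$ by replacing each letter of weight $r$ with a block of $r$ copies of it. Let $\Gamma(w)$ be the set of $i$ such that positions $i$ and $i+1$ lie in the same block. Writing each equality of indices inside a block as a weak inequality minus a strict one, we obtain
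\begin{equation}\label{eq:blowup}
F^*_w=\sum_{\eta\subseteq\Gamma(w)}(-1)^{|\eta|}F_{\Des(\tilde w)\cup\eta}.
\end{equation}

\begin{lemma}\label{lem:insert}
Let $u$ be a word of length $N$ whose letters have weight $1$. Take $\ell$ new distinct letters, larger than those of $u$, with weights $r_1,\dots,r_\ell$ assigned in any fixed way. Then
\begin{equation}\label{eq:insert}
F_{\Des(u)}\,p_{r_1}\cdots p_{r_\ell}=\sum_wF^*_w,
\end{equation}
where $w$ runs over the $(N+\ell)!/N!$ words obtained by inserting the new letters into $u$. Consequently, if $H$ has degree $N$ and $j=\sum_k(r_k-1)$, then
\begin{equation}\label{eq:trivial}
\|Hp_{r_1}\cdots p_{r_\ell}\|\le2^j\,\frac{(N+\ell)!}{N!}\,\|H\|.
\end{equation}
\end{lemma}

\begin{proof}
Break ties in $u$ from left to right, which changes no descent set. The left side of \eqref{eq:insert} is the weighted sum over the $P$-partitions of the disjoint union of a chain labelled by $u$ and $\ell$ isolated points. The set of $P$-partitions is the disjoint union, over linear extensions $w$, of the sets of $w$-compatible maps \cite[Section 7.19]{Stanley}. This gives \eqref{eq:insert}. Since $|\Gamma(w)|=j$, \eqref{eq:trivial} follows from \eqref{eq:blowup}.
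\end{proof}

Taking $u=0\cdots0$ gives
\begin{equation}\label{eq:Q}
Q_{n,f}=\frac{f!}{n!}\,h_f\,p_1^{m}.
\end{equation}
The bound \eqref{eq:trivial} ignores the signs in \eqref{eq:blowup}. The next proposition uses them. Its proof represents a signed measure by a sum of local functions of independent variables, each with mean zero.

\begin{proposition}\label{prop:cancel}
Let $n=f+m$ and $2\le r\le m$. Then
\[
\frac{f!}{(n-r+1)!}\,\|h_f\,p_r\,p_1^{m-r}\|\lesssim_r\kappa^{-1/r},
\quad\text{where}\quad
\kappa=(n-r+1)\prod_{k=0}^{r-1}\frac{m-k}{n-k}.
\]
\end{proposition}

\begin{proof}
Let $S$ be a uniform $m$-subset of $\{1,\dots,n\}$, and let $\cI(S)$ be the set of $i$ with $\{i,\dots,i+r-1\}\subseteq S$. Then $\E|\cI(S)|=\kappa$. Given $S$, let $y_k$ for $k\in S$ be independent and uniform on $(0,1)$, and let $y_k=0$ for all other integers $k$. Write $\Des(y)$ for the descent set of $y_1\cdots y_n$.

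Apply \eqref{eq:insert} with $u=0\cdots0$, and average over which of the $m-r+1$ new letters has weight $r$. The word $w$ is then uniform, and the heavy letter occupies a uniform nonzero position. Equivalently, the set $S$ of nonzero positions of $\tilde w$ and the first position $i$ of the heavy block form a uniform pair with $i\in\cI(S)$. Given this pair, the nonzero letters of $w$ are in uniformly random order. Therefore
\begin{equation}\label{eq:rho}
\frac{f!}{(n-r+1)!}\,h_f\,p_r\,p_1^{m-r}=\frac1\kappa\,\E\sum_{i\in\cI(S)}\rho_{S,i},
\end{equation}
where
\[
\rho_{S,i}=\E\Big[\sum_{\eta\subseteq\{i,\dots,i+r-2\}}(-1)^{|\eta|}F_{D_i\cup\eta}\ \Big|\ S\Big]
\]
and $D_i$ is the descent set of $y_1\cdots y_n$ after $y_{i+1},\dots,y_{i+r-1}$ are replaced by $y_i$.

Fix $S$ and $i\in\cI(S)$. The values $y_{i-1}$ and $y_{i+r}$ cut $(0,1)$ into at most three intervals. If $y_i,\dots,y_{i+r-1}$ all lie in the same interval $I$, put
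\[
\xi_i=\frac{(-1)^{|\eta|}}{\omega(\eta)\,|I|^{r-1}},\qquad \eta=\Des(y)\cap\{i,\dots,i+r-2\},
\]
where $\omega(\eta)\ge1/r!$ is the probability that $r$ independent uniform variables have the descent pattern $\eta$. Otherwise put $\xi_i=0$.

Condition on the coordinates outside the block. The event that the block lies in $I$ with pattern $\eta$ has probability $|I|^r\omega(\eta)$. The integral of $\xi_i$ over this event is therefore $(-1)^{|\eta|}|I|$. On this event $\Des(y)=D_i\cup\eta$, and $D_i$ is determined by $I$. Since $y_i\in I$ has probability $|I|$, it follows that
\[
\rho_{S,i}=\E[\xi_iF_{\Des(y)}\mid S].
\]
Summing over $\eta$ shows that $\xi_i$ has conditional mean zero. Moreover, with $r'=r/(r-1)\in(1,2]$, the conditional mean of $|\xi_i|^{r'}$ is at most
\[
(r!)^{r'}\sum_I|I|^{r-r'(r-1)}\le3(r!)^{r'}.
\]

Now restrict $i$ to one residue class modulo $r+1$. Given $S$ and the coordinates outside the corresponding blocks, the variables $\xi_i$ are independent and centered. For such variables the von Bahr--Esseen inequality \cite{vBE} gives $\E|\sum\xi_i|^{r'}\le2\sum\E|\xi_i|^{r'}$. Adding the $r+1$ classes, we obtain
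\[
\Big\|\sum_{i\in\cI(S)}\rho_{S,i}\Big\|\le\E\Big[\,\Big|\sum_{i\in\cI(S)}\xi_i\Big|\ \Big|\ S\Big]\lesssim_r|\cI(S)|^{1/r'}.
\]
By Jensen's inequality, the norm of \eqref{eq:rho} is $\lesssim_r\kappa^{1/r'-1}=\kappa^{-1/r}$.
\end{proof}

From now on, $\nu$ denotes a nonempty partition with $|\nu|\le m$ whose parts are all at least $2$. If it has $\ell$ parts, put $j(\nu)=|\nu|-\ell\ge|\nu|/2$. Define
\[
H_\nu=\frac{f!}{n!}\,h_f\,p_\nu\,p_1^{m-|\nu|}.
\]
We will use the inequality $(n-j)!/n!\le(e/n)^j$. It holds because the geometric mean of the $j$ largest factors of $n!$ is at least $(n!)^{1/n}\ge n/e$.

\begin{lemma}\label{lem:H}
With $j=j(\nu)$, we have $\|H_\nu\|\le(2e/n)^j$. If $\nu$ has a part equal to $2$, then also $\|H_\nu\|\lesssim\eps\,(4e/n)^j$.
\end{lemma}

\begin{proof}
By \eqref{eq:trivial} with $H=h_f$, we have $\|H_\nu\|\le2^j(n-j)!/n!$, which gives the first bound.

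For the second, remove a part $2$ from $\nu$. This leaves a partition $\nu'$ with $\ell'\le j-1$ parts and $|\nu'|=j-1+\ell'$. Put $m'=m-|\nu'|\ge2$ and $n'=f+m'$, so that $n'+\ell'=n-j+1$. Proposition \ref{prop:cancel} with $r=2$ gives
\[
\|h_f\,p_2\,p_1^{m'-2}\|\lesssim\frac{(n'-1)!}{f!}\cdot\frac{\sqrt{n'}}{m'}.
\]
Multiplying by $p_{\nu'}$ and using \eqref{eq:trivial}, we find
\[
\|H_\nu\|\lesssim2^j\,\frac{(n-j)!}{n!}\cdot\frac{n'+\ell'}{n'}\cdot\frac{m}{m'}\cdot\frac{\sqrt n}{m}.
\]
Both $(n'+\ell')/n'$ and $m/m'$ are at most $j$, and $j^2\lesssim2^j$. Together with the first bound, this proves the claim.
\end{proof}

\section{Generating function of the descent set}

Let $\mob$ be the M\"obius function, and let $\Lie_i=\frac1i\sum_{a\mid i}\mob(a)p_a^{i/a}$. The theorem of Gessel and Reutenauer \cite{GR} states that
\begin{equation}\label{eq:GR}
\sum_{\pi\in\cC_\lambda}F_{\Des(\pi)}=h_f\prod_{i\ge2}h_{\lambda_i}[\Lie_i],
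\end{equation}
where the plethysms are defined by
\begin{equation}\label{eq:pleth}
\sum_{k\ge0}h_k[\Lie_i]\,z^k=\exp\Big\{\sum_{r\ge1}\sum_{a\mid i}\frac{\mob(a)}{ir}\,p_{ar}^{i/a}z^r\Big\}.
\end{equation}
The role of the factor $h_f$ is also treated in \cite{DW}. Comparing \eqref{eq:GR} with its term $p_1^n$ underlies \cite{ET}, as well as the work of Adin, Roichman, and Tsilevich \cite{ART} on Schur coefficients of higher Lie characters. Here we keep $h_f$ intact and expand only the other factors.

\begin{proposition}\label{prop:expand}
We have
\begin{equation}\label{eq:expand}
P_\lambda=Q_{n,f}+\sum_\nu c_\nu H_\nu,
\end{equation}
where $c_{(2)}=-\lambda_2$. For each fixed $\gamma>0$, the numbers $b_\nu=|c_\nu|(\gamma/n)^{j(\nu)}$ satisfy
\begin{equation}\label{eq:coeff}
\sum_{\nu\text{ has no part }2}b_\nu\lesssim_\gamma\frac m{n^2},\qquad
\sum_{j(\nu)\ge2}b_\nu\lesssim_\gamma\frac{\lambda_2^2+m}{n^2},\qquad
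\sum_\nu b_\nu\lesssim_\gamma\frac{\lambda_2}n+\frac m{n^2}.
\end{equation}
\end{proposition}

\begin{proof}
Since $|\cC_\lambda|=n!/\prod_i\lambda_i!\,i^{\lambda_i}$, formula \eqref{eq:GR} becomes
\[
P_\lambda=\frac{f!}{n!}\,h_f\prod_{i\ge2}\lambda_i!\,i^{\lambda_i}h_{\lambda_i}[\Lie_i].
\]
Let $E_{i,u}$ be the coefficient of $z^u$ in the right side of \eqref{eq:pleth} when the term $(a,r)=(1,1)$ is omitted from the exponent. It does not involve $p_1$, and
\[
k!\,i^kh_k[\Lie_i]=\sum_{u=0}^k\frac{k!\,i^u}{(k-u)!}\,p_1^{i(k-u)}E_{i,u}.
\]
Multiplying these identities and using \eqref{eq:Q} gives \eqref{eq:expand}. The monomial $p_2p_1^{m-2}$ arises only from $(i,a,r)=(2,2,1)$, and its coefficient is $-\lambda_2$. Since $k!/(k-u)!\le k^u$, each $|c_\nu|$ is at most the coefficient of $p_\nu$ in
\begin{equation}\label{eq:majorant}
\exp\Big\{\sum_{i\ge2}\ \sum_{\substack{a\mid i,\ r\ge1\\ ar\ge2}}\frac{(i\lambda_i)^r}{ir}\,p_{ar}^{i/a}\Big\}.
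\end{equation}

To prove \eqref{eq:coeff} we may assume $n\ge4\gamma^2$, because only finitely many classes are excluded. Put $x=\gamma/n$ and substitute $p_k=x^{k-1}$, so that $p_\nu=x^{j(\nu)}$. The term $(i,a,r)$ in the exponent of \eqref{eq:majorant} becomes a multiple of $x^j$, with $j=ir-i/a$. The triples $(2,2,1)$ and $(2,1,2)$ contribute $\lambda_2x$ and $\lambda_2^2x^2$. Let $R$ be the sum of the other terms.

Each of the other terms has $j\ge r+1$. For $i=2$ this follows from $j=2r-2$ with $r\ge3$, or from $j=2r-1$ with $r\ge2$. For $i\ge3$, either $a=1$, $r\ge2$ and $j\ge3(r-1)$, or $a\ge2$ and $j\ge3(r-1)+2$. We also have $i(r-1)\le j<ir$. Hence $j+1-r\ge\max(2,j/2)$, and the pair $(i,j)$ determines $(a,r)$. Using $(i\lambda_i)^r/(ir)\le\lambda_in^{r-1}$, we get
\[
R\le\sum_{i\ge2}\lambda_i\sum_{j\ge2}\gamma^jn^{-\max(2,j/2)}\lesssim_\gamma\frac m{n^2}.
\]
In particular, $Y=\lambda_2x+\lambda_2^2x^2+R$ is bounded in terms of $\gamma$. The three sums in \eqref{eq:coeff} are at most $e^R-1$, $e^Y-1-\lambda_2x$, and $e^Y-1$, respectively. The stated bounds follow.
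\end{proof}

To pass to descent numbers and major indices, let $\Phi$ be the linear map with $\Phi(F_D)=t^{|D|}q^{\sum_{i\in D}i}$. By \eqref{eq:blowup} and \eqref{eq:insert}, with $j=j(\nu)$,
\begin{equation}\label{eq:Phi}
\Phi(H_\nu)=\frac{(n-j)!}{n!}\,\E\Big[t^{\des(w)}q^{\maj(\tilde w)}\prod_{i\in\Gamma(w)}(1-tq^i)\Big].
\end{equation}
Here $w$ is a uniform weighted word whose descent set has the law $Q_{n-j,f}$. Moreover, $|\Gamma(w)|=j$ and $0\le\maj(\tilde w)-\maj(w)\le jn$.

\section{Main results}

\subsection{Notations and conventions}

The phrase ``$m$ is large'' means that $m$ exceeds a suitable absolute constant. Note that $\sigma\asymp m/\sqrt n$, $\tau\asymp n\sqrt m$, and $\sigma^2\le m$. We write $Z$ for a standard normal variable independent of everything else.

Let $T$ be a sum of independent Bernoulli variables, with mean $\bar T$ and variance $v>0$. We use the known bounds
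\begin{gather}
\dtv\big(T,\rnd{\bar T+\sqrt vZ}\big)\lesssim v^{-1/2},\qquad
\sup_k|\Prob[T=k]-\varphi_v(k-\bar T)|\lesssim v^{-1},\label{eq:bern}\\
\dtv\big(T,\mathrm{Poisson}(\bar T)\big)\le\min(1,1/\bar T)\,(\bar T-v).\label{eq:BH}
\end{gather}
They are, respectively, \cite[Theorem 7.1]{CGS}, Platonov's bound as stated in \cite{Pitman}, and the bound of Barbour and Hall \cite{BH}. The law of $T$ is also unimodal, with a mode $k^*$ within distance $1$ of $\bar T$; see \cite{Pitman}. Hence
\begin{equation}\label{eq:mode}
|k-\bar T|\,\Prob[T=k]\le(|k-k^*|+1)\,\Prob[T=k]\le1.
\end{equation}

Finally, if $v'\asymp v$, then differentiation in the parameters gives
\begin{equation}\label{eq:gauss}
\sqrt v\,\|\varphi_v-\varphi_{v'}(\cdot-y)\|_{L^\infty}+\|\varphi_v-\varphi_{v'}(\cdot-y)\|_{L^1}\lesssim\frac{|y|}{\sqrt v}+\Big|\frac{v'}v-1\Big|.
\end{equation}

\subsection{The contribution of fixed points}

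We generate $Q_{n,f}$ by inserting the letters $1,\dots,m$ into $0\cdots0$ in increasing order. The effect of one insertion is classical \cite{Carlitz}. Suppose that a word has length $N$ and $k$ descents. Give the final slot the label $0$, label the descents $1,\dots,k$ from right to left, and label the remaining slots $k+1,\dots,N$ from left to right. Inserting a new largest letter in the slot with label $J$ increases the major index by $J$. It increases the number of descents by one if $J>k$, and leaves it unchanged otherwise.

Accordingly, let the variables $J_N$ be independent, with $J_N$ uniform on $\{0,\dots,N\}$. Define a Markov chain by
\[
K_{N+1}=K_N+\mathbf 1\{J_N>K_N\},\qquad M_{N+1}=M_N+J_N .
\]
Unless stated otherwise, it starts from $K_f=M_f=0$. Then $(K_N,M_N)$ has the law of $(\des,\maj)$ under $Q_{N,f}$. We also consider the \emph{restarted chain}. It starts at time $n_0=n-m_0$, where $m_0=\lfloor m/4\rfloor$, from an arbitrary state with $0\le K_{n_0}\le n_0-1$. Write $\mu_N=\E K_N$ and $v_N=\Var K_N$.

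\begin{lemma}\label{lem:K}
For $f\le N\le n$, the variable $K_N$ is distributed as a sum of $N-f$ independent Bernoulli variables, and $v_N\lesssim m^2/n$. Moreover,
\[
\mu_n=\frac{n-1}2-\frac{f(f-1)}{2n}=\mu-\frac m{2n},\qquad v_n=\sigma^2+\cO(m/n).
\]
If $m$ is large, the restarted chain satisfies $\max_a\Prob[K_n=a]\lesssim1/\sigma$.
\end{lemma}

\begin{proof}
Start the chain at any time $N_0$ with $K_{N_0}=k$, where $0\le k\le\max(N_0-1,0)$. We first apply the real-root method of Harper \cite{Harper}. The polynomials $B_N(t)=\E t^{K_N}$ satisfy
\[
(N+1)\frac{B_{N+1}(t)}{(1-t)^{N+2}}=\frac{\mathrm d}{\mathrm dt}\,\frac{tB_N(t)}{(1-t)^{N+1}} .
\]
The step from $N=0$ changes nothing, so let $N\ge1$. Suppose that $B_N$ is $t^k$ times a polynomial of degree $\ell$ with $\ell$ distinct negative roots. Since $\deg B_N\le N-1$, the function being differentiated vanishes at these roots, at $0$, and at $-\infty$. By Rolle's theorem, $B_{N+1}$ has the same form with $\ell+1$ in place of $\ell$. Thus $K_N-k$ is a sum of $N-N_0$ independent, possibly degenerate, Bernoulli variables.

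Given $K_N$, the chain steps up with probability $(N-K_N)/(N+1)$. Hence $(N+1)\mu_{N+1}=N\mu_N+N$, and so
\[
2N\mu_N=N(N-1)-A,\qquad A=N_0(N_0-1)-2N_0k,\qquad|A|\le N_0(N_0-1).
\]
For $N\ge1$, the unconditional probability of a step up is $\bar p_N=\frac12\big(1+\frac A{N(N+1)}\big)$, and
\[
v_{N+1}=\frac{N-1}{N+1}\,v_N+\bar p_N(1-\bar p_N).
\]
Multiplying by $N(N+1)$ and summing, with a term $N=0$ read as zero, gives
\begin{equation}\label{eq:var}
4n(n-1)v_n=\sum_{N=N_0}^{n-1}\Big(N(N+1)-\frac{A^2}{N(N+1)}\Big).
\end{equation}

For $N_0=f$ and $k=0$, we have $A=f(f-1)$. This gives the stated mean, and
\[
12n(n-1)v_n=n^3-f^3-m-3f(f-1)^2m/n=12n^2\sigma^2+\cO(mn).
\]
Applied at time $N>f$, the same formula gives $v_N\lesssim(N-f)^2/N\le m^2/n$.

For the restarted chain, each summand in \eqref{eq:var} is at least $N(N-n_0)$. Hence $v_n\gtrsim m^2/n$, and the last assertion follows from \eqref{eq:bern}.
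\end{proof}

Let $\cF$ be the $\sigma$-field generated by the path $(K_N)_{N\le n}$. Given $\cF$, the variables $J_N$ are independent. The variable $J_N$ is uniform on $\{0,\dots,K_N\}$ if $K_{N+1}=K_N$, and on $\{K_N+1,\dots,N\}$ otherwise. Let $L_N$ be the size of this interval, and put
\[
V=\Var(M_n\mid\cF)=\frac1{12}\sum_N(L_N^2-1).
\]
The conditional mean and variance both have closed forms.

\begin{lemma}\label{lem:V}
We have $\E[M_n\mid\cF]=nK_n/2$. Moreover,
\[
\E\big[(V/\tau^2-1)^2\big]\lesssim\frac1n,\qquad
\max_a\E\big[\,|V/\tau^2-1|\,\mathbf 1\{K_n=a\}\big]\lesssim\frac1m .
\]
\end{lemma}

\begin{proof}
Put $g_N(x)=x(N-1-x)$. Checking the two possible values of $K_{N+1}-K_N$ shows that
\begin{align*}
2\,\E[J_N\mid\cF]&=(N+1)K_{N+1}-NK_N,\\
L_N^2-1&=(N+1)g_{N+1}(K_{N+1})-(N+2)g_N(K_N).
\end{align*}
Summing over $N$ gives the first assertion, as well as
\[
12V=n\,g_n(K_n)-2\sum_{N=f}^{n-1}g_N(K_N).
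\]
Since $M_n$ is a sum of independent uniform variables,
\begin{equation}\label{eq:varM}
\Var M_n=\frac1{12}\sum_{L=f+1}^n(L^2-1)=\frac{n^3-f^3}{36}+\cO(mn).
\end{equation}
Also $(n^3-f^3)/36=\tau^2+n^2\sigma^2/4$. Therefore
\[
\E V=\Var M_n-n^2v_n/4=\tau^2+\cO(mn).
\]
The function $g_N$ is $N$-Lipschitz on $[0,N-1]$, and $\E g_N(K_N)=g_N(\mu_N)-v_N$ with $v_N\le m$. It follows that
\begin{equation}\label{eq:Vdev}
|V-\tau^2|\lesssim n^2|K_n-\mu_n|+\sum_{N=f}^{n-1}N|K_N-\mu_N|+mn .
\end{equation}
By Lemma \ref{lem:K}, the right side has $L^2$ norm $\cO(mn^{3/2})$. This proves the first bound.

For the second, observe that
\[
\sum_k\Prob[K_{N+1}=a\mid K_N=k]\le\frac{a+1}{N+1}+\frac{N-a+1}{N+1}=\frac{N+2}{N+1}.
\]
Iterating gives $\sum_k\Prob[K_n=a\mid K_N=k]\le(n+1)/(N+1)$. By \eqref{eq:mode},
\[
\E\big[\,|K_N-\mu_N|\,\mathbf 1\{K_n=a\}\big]\le\frac{n+1}{N+1}.
\]
Inserting this in \eqref{eq:Vdev} gives $\E[\,|V-\tau^2|\mathbf 1\{K_n=a\}]\lesssim n^2$, as required.
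\end{proof}

We next record a local estimate for sums of discrete uniform variables. It is proved by the usual Fourier method.

\begin{lemma}\label{lem:unif}
Fix $\gamma>0$. Let $T$ be a sum of $\ell$ independent variables, each uniform on an interval of at most $n$ integers. Suppose that $v=\Var T\ge\gamma\ell n^2$ and that $\ell$ is large in terms of $\gamma$. Then
\[
\sup_b|\Prob[T=b]-\varphi_v(b-\E T)|\lesssim_\gamma\frac1{\ell\sqrt v},\qquad
\dtv\big(T,\rnd{\E T+\sqrt vZ}\big)\lesssim_\gamma\ell^{-1/2}.
\]
\end{lemma}

\begin{proof}
All constants in this proof may depend on $\gamma$. The characteristic function $\psi$ of $T-\E T$ is a product of factors
\[
\psi_L(\theta)=\frac{\sin(L\theta/2)}{L\sin(\theta/2)}.
\]
For $|\theta|<2\pi/L$ we have $\log\psi_L(\theta)=-\sum_{k\ge1}a_k(L^{2k}-1)\theta^{2k}$, where $a_k=\zeta(2k)/(k(2\pi)^{2k})>0$ and $a_1=1/24$. Hence, for $|\theta|\le1/n$,
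\[
0\le e^{-v\theta^2/2}-\psi(\theta)\lesssim\ell n^4\theta^4e^{-v\theta^2/2}.
\]
The integral of the right side is $\cO(1/(\ell\sqrt v))$.

The hypothesis on $v$ implies that at least $6\gamma\ell$ of the lengths satisfy $L^2-1\ge6\gamma n^2$. For such $L$ and $1/n\le|\theta|\le\pi$, we have $|\psi_L(\theta)|\le\pi/(L|\theta|)$. We also have $|\psi_L(\theta)|\le\max(1/2,e^{-\gamma/4})$, by the preceding inequality when $|\theta|\ge2\pi/L$ and by the series otherwise. Use the first bound for two factors and the second for the rest. This shows that $|\psi|$ has integral $\cO(e^{-c\ell}/n)$ over this range. The same is true of $e^{-v\theta^2/2}$ over $|\theta|\ge1/n$. Fourier inversion gives the first assertion.

The point probabilities of $\rnd{\E T+\sqrt vZ}$ equal $\varphi_v(b-\E T)+\cO(v^{-3/2})$, and $v\gtrsim\ell$. So the range $|b-\E T|\le\ell^{1/4}\sqrt v$ contributes $\cO(\ell^{-3/4})$ to the total variation distance. By Chebyshev's inequality, the rest contributes $\cO(\ell^{-1/2})$.
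\end{proof}

\begin{proposition}\label{prop:model}
Let $m$ be large. Then
\begin{equation}\label{eq:modelTV}
\dtv\Big((K_n,M_n),\big(K_n,\rnd{\tfrac n2K_n+\tau Z}\big)\Big)\lesssim m^{-1/2}.
\end{equation}
If also $m\ge\sqrt n$, then for all integers $a,b$,
\begin{equation}\label{eq:modelloc}
\Prob[K_n=a,M_n=b]=\Prob[K_n=a]\,\varphi_{\tau^2}\big(b-\tfrac{na}2\big)+\cO\Big(\frac1{m\tau}\Big),
\end{equation}
and the restarted chain satisfies
\begin{equation}\label{eq:kernel}
\Prob[K_n=a,M_n=b]\lesssim\frac1{\sigma\tau}.
\end{equation}
\end{proposition}

\begin{proof}
Given the past, $L_N$ equals $K_N+1$ or $N-K_N$, with probability proportional to its value. Hence $L_N\ge(N+1)/2$ with conditional probability at least $1/2$. Let $\cA\in\cF$ be the event that this happens in at least a quarter of the last $m_0$ steps. For either chain, comparison with a binomial variable and Hoeffding's inequality give $\Prob[\cA^c]\le e^{-m_0/8}$. On $\cA$ we have $V\asymp mn^2\asymp\tau^2$, so Lemma \ref{lem:unif} applies conditionally on $\cF$.

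For the original chain, that lemma and \eqref{eq:gauss} compare the conditional law of $M_n$ with the normal law of mean $nK_n/2$ and variance $\tau^2$. On $\cA$, the total variation distance to the rounded normal law is $\cO(m^{-1/2}+|V/\tau^2-1|)$, and
\[
\big|\Prob[M_n=b\mid\cF]-\varphi_{\tau^2}(b-\tfrac n2K_n)\big|\lesssim\frac1\tau\Big(\frac1m+|V/\tau^2-1|\Big).
\]
Taking expectations in the first estimate and using Lemma \ref{lem:V} gives \eqref{eq:modelTV}. Multiplying the second by $\mathbf 1\{K_n=a\}$ and doing the same gives \eqref{eq:modelloc}. Here $\Prob[\cA^c]$ is negligible, because $\tau\le m^{5/2}$ when $m\ge\sqrt n$.

For the restarted chain, Lemma \ref{lem:unif} gives $\Prob[M_n=b\mid\cF]\lesssim1/\tau$ on $\cA$. Together with the last assertion of Lemma \ref{lem:K}, this proves \eqref{eq:kernel}.
\end{proof}

\subsection{The law of the descent set}

\begin{proof}[Proof of Theorem \ref{thm:set}]
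In \eqref{eq:expand}, separate the partitions that have a part $2$ from those that do not. Lemma \ref{lem:H} and \eqref{eq:coeff} give
\[
\|P_\lambda-Q_{n,f}\|\le\sum_\nu|c_\nu|\,\|H_\nu\|\lesssim\eps\Big(\frac{\lambda_2}n+\frac m{n^2}\Big)+\frac m{n^2}.
\]
This is the upper bound. Note that $m\eps/n=\min(m/n,n^{-1/2})$.

For the lower bound, assume $\lambda_2\ge1$. Take $q=1$ and $t=e^{\mathrm i\theta}$ with $\theta=c_0\eps$, where $c_0$ is a small constant. Then $|\Phi(H)|\le\|H\|$ for every $H$, and \eqref{eq:Phi} reads
\[
\Phi(H_\nu)=\frac{(n-j)!}{n!}(1-t)^j\,\E t^{K_{n-j}}.
\]
By Lemma \ref{lem:K}, $|\E t^{K_{n-1}}|\ge1-\theta^2v_{n-1}/2\ge1/2$. Also $\theta/2\le|1-t|\le\theta$. The only partition with $j(\nu)=1$ is $(2)$. So \eqref{eq:expand} and \eqref{eq:coeff} yield
\[
\|P_\lambda-Q_{n,f}\|\ge\frac{\lambda_2\theta}{4n}-C\theta^2\,\frac{\lambda_2^2+m}{n^2}\ge\frac{\lambda_2\theta}{n}\Big(\frac14-2C\theta\Big).
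\]
Choosing $c_0$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
We may assume that $n$ is large. By Theorem \ref{thm:set}, the law of $\Des(\pi)$ is within $\cO(n^{-1/2})$ of the mixture $\E\,Q_{n,\fix(\pi)}$; for the identity class there is no error. For the upper bound it therefore suffices to show that
\[
\|Q_{n,f}-Q_{n,0}\|\lesssim f^2/n^{3/2}\qquad\text{for }f\le n^{3/4}.
\]
For $k<f$, Newton's identity $(k+1)h_{k+1}=\sum_{r=1}^{k+1}p_rh_{k+1-r}$ and \eqref{eq:Q} give
\[
Q_{n,k+1}-Q_{n,k}=\frac{k!}{n!}\sum_{r=2}^{k+1}h_{k+1-r}\,p_r\,p_1^{n-k-1}.
\]
Write $\|h_{k+1-r}\,p_r\,p_1^{n-k-1}\|=\delta_r(n-r+1)!/(k+1-r)!$. Then the $r$th term has norm at most $\delta_r(k/n)^{r-1}$. We have $\delta_r\le2^{r-1}$ by \eqref{eq:trivial}. Proposition \ref{prop:cancel}, in which now $\kappa\asymp n$, gives $\delta_2\lesssim n^{-1/2}$ and $\delta_3\lesssim n^{-1/3}$. Summing over $r$ and $k$, we obtain
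\[
\|Q_{n,f}-Q_{n,0}\|\lesssim f\Big(\frac f{n^{3/2}}+\frac{f^2}{n^{7/3}}+\frac{f^3}{n^3}\Big)\lesssim\frac{f^2}{n^{3/2}}.
\]

For the lower bound, let $u(f)$ be the probability of $\{\des\le(n-1)/2\}$ under $Q_{n,f}$. If $f\le n/2$, then $v_n\asymp n$, and Lemma \ref{lem:K} and \eqref{eq:bern} give
\[
u(f)=\Prob\Big[Z\le\frac{f(f-1)}{2n\sqrt{v_n}}\Big]+\cO(n^{-1/2}).
\]
If $f>n/2$, then $u(f)=1-\cO(1/n)$ by Chebyshev's inequality. In both cases,
\[
u(f)-u(0)\ge c\min(1,f^2/n^{3/2})-Cn^{-1/2}.
\]
Averaging over $f=\fix(\pi)$ finishes the proof.
\end{proof}

\subsection{The joint law of descents and major index}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the upper bounds we may assume that $m\ge\sqrt n$ and that $m$ is large. Indeed, otherwise $\eps\gtrsim1$, and (c) concerns only finitely many such classes. Then $\eps\asymp1/\sigma$ and $n/\tau\lesssim m^{-1/2}\le\eps$.

\smallskip\noindent\textbf{Total variation.} By Theorem \ref{thm:set} and \eqref{eq:modelTV}, the law of $X$ is within $\cO(\eps)$ of that of $(K_n+1,\rnd{nK_n/2+\tau Z_2})$, with $Z_2$ independent of $K_n$. By Lemma \ref{lem:K}, \eqref{eq:bern} and \eqref{eq:gauss}, we have $\dtv(K_n+1,\rnd{G_1})\lesssim\eps$. So $X$ is within $\cO(\eps)$ of
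\[
\Big(\rnd{G_1},\ \big\lfloor\tfrac n2(\rnd{G_1}-1)+\tau Z_2\big\rceil\Big).
\]
Given $G_1$, replacing $\rnd{G_1}-1$ by $G_1$ shifts the mean of the normal variable in the second coordinate by at most $n$. This costs $\cO(n/\tau)$, and (b) follows.

\smallskip\noindent\textbf{Convex sets.} The map $(x,y)\mapsto((x-\mu)/\sigma,(y-nx/2)/\tau)$ sends $G$ to $(Z_1,Z_2)$. It sends $\rnd G$ to a point within $\cO(\eps)$ of $(Z_1,Z_2)$. The standard Gaussian measure of the $\delta$-neighborhood of the boundary of a planar convex set is $\cO(\delta)$ \cite[Section 3]{BR}. Hence (b) implies the upper bound in (a).

For the lower bound, take any class. The interval $[\mu_n-2\sqrt{v_n},\mu_n+2\sqrt{v_n}]$ contains $\cO(1/\eps)$ integers. By Theorem \ref{thm:set} and Chebyshev's inequality, it contains $\des(\pi)$ with probability at least $1/2$ when $n$ is large. So some value of $d(\pi)$ has probability at least $c\eps$. This is trivially true for bounded $n$ as well. The corresponding vertical line is convex, and it is a null set for every absolutely continuous law.

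\smallskip\noindent\textbf{Point probabilities.} Return to the case where $m\ge\sqrt n$ is large. By Lemma \ref{lem:K}, \eqref{eq:bern} and \eqref{eq:gauss},
\begin{align*}
\Prob[K_n=a-1]&=\varphi_{\sigma^2}(a-\mu)+\cO(\eps/\sigma),\\
\varphi_{\tau^2}\big(b-\tfrac{n(a-1)}2\big)&=\varphi_{\tau^2}\big(b-\tfrac{na}2\big)+\cO(\eps/\tau).
\end{align*}
Since $1/m\lesssim\eps/\sigma$, estimate \eqref{eq:modelloc} gives (c) with $(K_n+1,M_n)$ in place of $X$.

It remains to transfer this to $P_\lambda$. Let $\|H\|_*$ be the largest absolute value of a coefficient of the polynomial $\Phi(H)$ in $t,q$. By \eqref{eq:expand}, it suffices to prove that
\begin{equation}\label{eq:star}
\sum_\nu|c_\nu|\,\|H_\nu\|_*\lesssim\frac\eps{\sigma\tau}.
\end{equation}
If $|\nu|>m/2$, then $j(\nu)>m/4$, and $\|H_\nu\|_*\le\|H_\nu\|\le2^{-m/4}(4e/n)^{j(\nu)}$. By \eqref{eq:coeff}, these partitions contribute $\cO(2^{-m/4})$, which is negligible because $n\le m^2$.

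If $|\nu|\le m/2$, write
\[
H_\nu=H'_\nu\cdot\frac{n_0!}{n!}\,p_1^{m_0},
\]
where $H'_\nu$ is defined like $H_\nu$ with $(n_0,m-m_0)$ in place of $(n,m)$. By \eqref{eq:insert}, multiplication by $n_0!\,p_1^{m_0}/n!$ performs $m_0$ uniform insertions of a largest letter. On the pair $(\des,\maj)$ it acts as the restarted chain. Therefore \eqref{eq:kernel} gives
\[
\|H_\nu\|_*\lesssim\frac{\|H'_\nu\|}{\sigma\tau}.
\]
Since $n_0\ge n/2$ and $m-m_0\ge m/2$, Lemma \ref{lem:H} gives $\|H'_\nu\|\le(4e/n)^{j(\nu)}$. It also gives $\|H'_\nu\|\lesssim\eps(8e/n)^{j(\nu)}$ if $\nu$ has a part $2$. By \eqref{eq:coeff}, $\sum_{|\nu|\le m/2}|c_\nu|\|H'_\nu\|\lesssim\eps+m/n^2\lesssim\eps$. This proves \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
By Theorem \ref{thm:set}, we may replace $(\des(\pi),\maj(\pi))$ by $(K_n,M_n)$ at a cost of $\cO(n^{-1/2})$. In (a) and (b) we may assume that $m$ is large.

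The variable $M_n=\sum_{N=f}^{n-1}J_N$ has mean $n\mu_n/2=\E G_2+\cO(m)$. By \eqref{eq:varM}, its variance is $\Var G_2+\cO(mn)$, and $\Var G_2\asymp mn^2$. So (a) follows from Lemma \ref{lem:unif} and \eqref{eq:gauss}.

By Lemma \ref{lem:K}, $m-K_n$ is a sum of independent Bernoulli variables with mean $\Lambda=m(m+1)/(2n)$. Since $\sigma^2=m^2/(2n)+\cO(m^3/n^2)$, we have $\Lambda-v_n\lesssim(\Lambda+1)m/n$. Hence \eqref{eq:BH} gives $\dtv(m-K_n,\Pi)\lesssim m/n$. Combining this with \eqref{eq:modelTV} proves (b).

If $m$ is fixed, then $\Prob[K_n\ne m]\le\Lambda\to0$, and each of the $m$ independent variables $J_N/n$ converges to a uniform variable. This proves (c).
\end{proof}

\subsection{The moment generating function}

We finish by sharpening the uniform estimate of \cite{KL2}. As there, $\Sigma_\alpha(s,r)$ denotes the quadratic form of the matrix $\Sigma_\alpha$.

\begin{theorem}\label{thm:mgf}
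For all real $s,r$ and every class $\cC_\lambda$,
\[
\Big|\E e^{\langle(s,r),W_\lambda\rangle}-e^{\frac12\Sigma_\alpha(s,r)}\Big|\lesssim_{s,r}n^{-1/2}.
\]
\end{theorem}

\begin{proof}
All constants in this proof may depend on $s$ and $r$. Take $t=e^{s/n^{1/2}}$ and $q=e^{r/n^{3/2}}$. In \eqref{eq:Phi}, each factor $1-tq^i$ is $\cO(n^{-1/2})$, and $q^{\maj(\tilde w)}\le C^jq^{\maj(w)}$. Since $0\le K_n-K_{n-j}\le j$ and $0\le M_n-M_{n-j}\le jn$, we also have $\Phi(Q_{n-j,f})\le C^j\Phi(Q_{n,f})$. Thus, for some constant $\gamma$,
\[
|\Phi(H_\nu)|\le n^{-1/2}(\gamma/n)^{j(\nu)}\,\Phi(Q_{n,f}).
\]
Proposition \ref{prop:expand} now gives $\Phi(P_\lambda)=(1+\cO(n^{-1/2}))\Phi(Q_{n,f})$.

Given $\cF$, the variable $M_n-nK_n/2$ is a sum of $m$ independent centered variables, each bounded by $n$, with total variance $V$. Expand the logarithms of their moment generating functions to second order, and put $u=s+r/2$. Using $\mu_n=\mu+\cO(1)$, we obtain
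\[
\E e^{\langle(s,r),W_\lambda\rangle}=(1+\cO(n^{-1/2}))\,\E\Big[e^{u(K_n-\mu_n)/\sqrt n}\,e^{r^2V/(2n^3)}\Big].
\]
The same expansion for the Bernoulli sum $K_n$ shows that, for each fixed $u'$,
\[
\E e^{u'(K_n-\mu_n)/\sqrt n}=\exp\big\{u'^2\sigma^2/(2n)+\cO(n^{-1/2})\big\}.
\]
Both $V$ and $\tau^2$ are at most $n^3$. By Lemma \ref{lem:V} and the Cauchy--Schwarz inequality, replacing $V$ by $\tau^2$ therefore costs $\cO(n^{-1/2})$. Finally, $u^2\sigma^2/n+r^2\tau^2/n^3=\Sigma_\alpha(s,r)$.
\end{proof}

\section{Discussion of possible extensions}

\begin{enumerate}
\item Kim and Lee \cite{KL2} asked for a combinatorial reason for the factor $1-\alpha^2$ in the mean. The word model gives one. Two neighboring letters are both zero with probability about $\alpha^2$, and otherwise they form a descent with probability $1/2$. Likewise, the identity $\E[M_n\mid\cF]=nK_n/2$ explains why the off-diagonal entry of $\Sigma_\alpha$ is half of the upper left entry.

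\item Theorems \ref{thm:set} and \ref{thm:threshold} apply to every function of the descent set, including peaks, alternating runs, and the longest increasing run. Any limit law for such statistics of uniform permutations holds for every conjugation-invariant law with $o(n^{3/4})$ fixed points. The method gives no information about statistics, such as inversions, that are not determined by the descent set.

\item The lower bound in Theorem \ref{thm:main}(a) comes from the discreteness of $d(\pi)$. We do not claim that the total variation bounds in Theorems \ref{thm:main}(b) and \ref{thm:sparse} are optimal once the approximating law is recentered. We also have not determined the limit of the distance in Theorem \ref{thm:threshold} when $\fix(\pi)/n^{3/4}$ tends to a positive constant.
\end{enumerate}

\end{document}
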